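\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tor}{\operatorname{Tor}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Long time behavior of the Benjamin--Ono equation damped on finitely many modes, in all subcritical Sobolev spaces}
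\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic Benjamin--Ono equation with a linear damping on the first $N$ Fourier modes. For every $N\geq1$ and every $s>-\half$, which is the whole range of well-posedness, we prove that trajectories are bounded and relatively compact in $H^s$. Each of them approaches an invariant torus of the undamped equation whose open gaps are more than $N$ indices apart. Earlier results covered $N=1$, with compactness in $L^2$ and bounds for $0\leq s<\frac32$. For $N=1$ we also answer a question of Gassot: up to translations in space and time, exactly one nonzero solution tends to zero. The proofs rest on estimates for the damped modes in Sobolev spaces of the time variable.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Benjamin--Ono equation on $\T=\R/2\pi\mathbb Z$,
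\begin{equation}\tag{BO}\label{bo}
\partial_tu=H\partial_{xx}u-\partial_x(u^2),
\end{equation}
when friction is applied to finitely many Fourier modes. Given $N\geq1$ and $\alpha_1,\dots,\alpha_N>0$, we study
\begin{equation}\tag{BO-$\D$}\label{dbo}
\partial_tu+\D u=H\partial_{xx}u-\partial_x(u^2),\qquad
\D u=\sum_{k=1}^N\alpha_k\big(\widehat u(k)e^{ikx}+\widehat u(-k)e^{-ikx}\big).
\end{equation}
Here $H$ is the Fourier multiplier $-i\,\mathrm{sgn}(k)$, $\widehat u(k)=\la u|e^{ikx}\ra$, and $\la f|g\ra=\frac1{2\pi}\int_0^{2\pi}f\overline g\dd x$. We write $H^s_{r,0}$ for the space of real elements of $H^s(\T)$ with zero mean. The case $N=1$, $\alpha_1=\alpha/2$ is the equation introduced by Gassot~\cite{Ga}.

The damping is not small, it destroys integrability, and it does not act on high frequencies. We want to know whether it can send energy to high frequencies, and what is left of a solution after a long time.

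The answers are expressed through the Birkhoff map $\Phi:u\mapsto(\zeta_n(u))_{n\geq1}$ of G\'erard, Kappeler and Topalov~\cite{GK,GKT}. For $s>-\half$, it is a homeomorphism from $H^s_{r,0}$ onto the space of sequences with $\sum n^{1+2s}|\zeta_n|^2<\infty$, and it turns \eqref{bo} into
\[
\dot\zeta_n=i\omega_n\zeta_n,\qquad \omega_n=n^2-2\sum_{p\geq1}\min(p,n)\gamma_p,\qquad\gamma_n=|\zeta_n|^2.
\]
Thus \eqref{bo} preserves the actions $\gamma_n$, also called gaps, and the compact tori
\[
\Tor(\gamma)=\{v\in H^s_{r,0}\mid\gamma_n(v)=\gamma_n\text{ for all }n\geq1\}.
\]

\subsection{Main results}

By a result of Gassot and Laurens~\cite[Theorem 1.4 and Remark 1.6]{GL}, equation \eqref{dbo} is globally well-posed in $H^s_{r,0}$ for every $s>-\half$. This means that smooth data give global smooth solutions, and that the solution map extends continuously from $H^s_{r,0}$ to $\mathcal C([-T,T],H^s_{r,0})$ for all $T$. Solutions are always understood in this sense. Our first result excludes any cascade to high frequencies.

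\begin{thm}[Sobolev bounds and compactness]\label{thm:bound}
Let $s>-\half$ and let $u$ solve \eqref{dbo} with $u(0)=u_0\in H^s_{r,0}$. Then
\[
\sup_{t\geq0}\|u(t)\|_{H^s}\leq C_s(\|u_0\|_{H^s}),
\]
and $\{u(t)\mid t\geq0\}$ is relatively compact in $H^s_{r,0}$.
\end{thm}

The second result describes the limit.

\begin{thm}[Limit torus]\label{thm:torus}
In the setting of Theorem~\ref{thm:bound}, there is a sequence $\gamma^\infty$ such that, as $t\to+\infty$,
\[
\sum_{n\geq1}n^{1+2s}|\gamma_n(u(t))-\gamma_n^\infty|\to0,\qquad
\operatorname{dist}_{H^s}\big(u(t),\Tor(\gamma^\infty)\big)\to0.
\]
With the convention $\gamma_0^\infty=1$, it satisfies
\begin{equation}\label{sep}
\gamma_n^\infty\gamma_p^\infty=0\qquad\text{whenever }0<|n-p|\leq N.
\end{equation}
Conversely, on every torus satisfying \eqref{sep}, the flows of \eqref{dbo} and \eqref{bo} coincide.
\end{thm}

The range $s>-\half$ cannot be enlarged. If $v$ solves \eqref{bo} and has zero mean, then $(N+1)v((N+1)^2t,(N+1)x)$ solves \eqref{dbo}. By~\cite[Theorem 2]{GKT}, the flow of \eqref{dbo} therefore has no continuous extension to $H^{-1/2}_{r,0}$.

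For $N=1$, Gassot~\cite[Section 1.4]{Ga} asked whether the limit of a nonzero solution can be zero. It can, and we find all such solutions.

\begin{thm}[Solutions tending to zero]\label{thm:zero}
Let $N=1$ and $\mu=i-\alpha_1$. For each $c\in\C$, equation \eqref{dbo} has a smooth solution $U_c$ such that, in every $\mathcal C^r(\T)$,
\[
U_c(t,x)=2\Re\big(ce^{\mu t+ix}\big)+O(e^{-2\alpha_1t}),\qquad t\to+\infty.
\]
A solution in $H^s_{r,0}$, $s>-\half$, tends to zero as $t\to+\infty$ if and only if it is one of the $U_c$. For $c\neq0$, $U_c$ is a translate of $U_1$ in space and time.
\end{thm}

In particular, when $N=1$, a solution that is not smooth never tends to zero.

\subsection{Earlier work on perturbations of the Benjamin--Ono equation}

The closest work is~\cite{Ga}, which treats $N=1$. It proves relative compactness in $L^2$, Theorem~\ref{thm:torus} for $s=0$, and the bound of Theorem~\ref{thm:bound} for $0\leq s<\frac32$. It also indicates, without proof, that further integrations by parts should give the bound for larger $s$. To our knowledge these were the best results on the long time behavior of \eqref{dbo}. We add all $s\geq\frac32$, compactness in the norm of the initial data, the range $-\half<s<0$, the cases $N\geq2$, and Theorem~\ref{thm:zero}.

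For $s<0$, Gassot and Laurens~\cite{GL} treat perturbations of \eqref{bo} by any bounded Fourier multiplier. Their a priori estimates grow exponentially in time and give compactness on bounded time intervals. Small Hamiltonian perturbations are controlled over long finite times by Bambusi and G\'erard~\cite{BG}.

Theorem~\ref{thm:bound} is not a general feature of damped integrable systems. G\'erard and Grellier~\cite{GG} showed that damping one mode of the cubic Szeg\H o equation produces unbounded trajectories.

\subsection{Equation in spectral variables}

Let $m_k=\widehat u(k)$ and $m=(m_1,\dots,m_N)$. In $L^2$ one has the identity
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\|u\|_{L^2}^2=-4\sum_{k=1}^N\alpha_k|m_k|^2.
\end{equation}
As in~\cite{Ga}, we measure the $H^s$ norm by a weighted sum of actions, namely
\[
P_s=\sum_{n\geq0}(1+n)^{2s}\Gamma_n,\qquad\Gamma_n=\sum_{p>n}\gamma_p.
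\]
The guiding heuristic is the following. Each $m_k$ is a sum of pieces indexed by $n$. The $n$-th piece oscillates in time at a frequency close to $2kn$, and $\dot\Gamma_n$ is a pairing of such pieces with $m$. So a weight $n^{2s}$ acts like $2s$ time derivatives, and $P_s$ should dissipate the squared $H^s$ norm of $m$ \emph{in the time variable}.

For $s\geq0$, we justify this by freezing the frequencies on time intervals of fixed length and using Ingham's inequality~\cite{In}. Comparing damped and free motions on such intervals is a classical idea in stabilization theory~\cite{Ha}.

For $s<0$, identity \eqref{energy} gives no information, and we use the resolvent of the Lax operator at imaginary points $\pm i\kappa$. The integration in $\kappa$ that produces an $H^s$ norm is borrowed from~\cite{KVZ,Ta,KLV}. The errors are controlled by the lowest eigenvalue alone, and this lets us close a bootstrap uniformly in time.

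Both arguments use the commutator identities behind G\'erard's explicit formula~\cite{Ge}, in place of the differential of $\Phi$ computed in~\cite{Ga}.

\subsection{Open questions}

We need $\alpha_k>0$ for every $k\leq N$, and we do not know whether Theorem~\ref{thm:bound} holds when, for example, only the second mode is damped. We also do not determine which torus is selected by a given initial datum, nor classify the solutions tending to zero when $N\geq2$.

\subsection{Plan of the paper}

Section~\ref{sec:structure} derives the equations for the spectral variables. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:neg} for $s<0$ and in Section~\ref{sec:pos} for $s\geq0$. Theorem~\ref{thm:torus} is proved in Section~\ref{sec:limit}, and Theorem~\ref{thm:zero} in Section~\ref{sec:zero}. Constants may always depend on $N$ and the $\alpha_k$. We write $\la n\ra=1+|n|$.

\section{Structure of the equation}\label{sec:structure}

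We first recall the spectral theory that we need, then compute how the damping acts on it.

\subsection{The Lax operator and the actions}\label{part:facts}

Let $\Pi$ be the projector onto nonnegative frequencies, $H^r_+=\Pi H^r$, $T_bh=\Pi(bh)$ and $D=-i\partial_x$. Set $e_l=e^{ilx}$ and $S=T_{e_1}$. The following facts hold for $u\in H^s_{r,0}$, $s>-\half$. See~\cite{GK} and~\cite[Section 3, Theorem 6 and Proposition 5]{GKT}.

\begin{itemize}
\item The operator $L=L_u=D-T_u$ is self-adjoint on $L^2_+$ with form domain $H^{1/2}_+$. Its spectrum consists of the simple eigenvalues $\lambda_n=n-\Gamma_n$, $n\geq0$. Hence $\lambda_n-\lambda_{n-1}=1+\gamma_n$ and $L\geq-\Gamma_0$.
\item There is an orthonormal eigenbasis $(f_n)$ with $\la1|f_0\ra>0$ and $\la f_n|Sf_{n-1}\ra>0$. For $n\geq1$, one has $\gamma_n=0$ if and only if $\la1|f_n\ra=0$, and then $f_n=Sf_{n-1}$.
\item The maps $\Phi$ and $\Phi^{-1}$ send bounded sets to bounded sets, $\|u\|_{L^2}^2=2\sum_n\Gamma_n$, and $\Phi$ is real analytic~\cite{GKT2}.
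\end{itemize}

Since $2s>-1$, we have $P_s\simeq\sum n^{1+2s}\gamma_n$. Thus a set $\mathcal K\subset H^s_{r,0}$ is bounded if and only if $P_s$ is bounded on it. A bounded set $\mathcal K$ is relatively compact as soon as
\begin{equation}\label{tight}
\lim_{K\to\infty}\ \sup_{v\in\mathcal K}\ \sum_{n\geq K}\la n\ra^{2s}\Gamma_n(v)=0,
\end{equation}
because this sum dominates $c\sum_{n>2K}n^{1+2s}\gamma_n(v)$.

Let $\sigma\geq0$. Uniformly for $u$ in a bounded subset of $H^\sigma_{r,0}$, the operator $L:H^r_+\to H^{r-1}_+$ is bounded for $-\sigma\leq r\leq\sigma+1$, and
\begin{equation}\label{equiv}
\|h\|_{H^r}^2\simeq\sum_{n}\la n\ra^{2r}|\la h|f_n\ra|^2,\qquad |r|\leq\sigma+1.
\end{equation}
Indeed, \eqref{equiv} for $|r|\leq\half$ follows from the form domain. The other cases follow by induction and duality, since $T_u$ maps $H_+^{r-1/4}$ to $H_+^{r-1}$ for $\half\leq r\leq\sigma+1$.

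Finally, put $X_a=S^{*a}\Pi u$, and note that $\Pi u=-L1$. Splitting off the first $j$ Fourier modes of $h$ gives
\begin{equation}\label{comm}
S^{*j}Lh=(L+j)S^{*j}h-\sum_{l=0}^{j-1}\la h|e_l\ra X_{j-l}.
\end{equation}

\subsection{Evolution of the spectral variables}

Let $u$ be a smooth solution of \eqref{dbo}, and let $B_u=i(T_{|D|u}-T_u^2)$. Along \eqref{bo} one has $\partial_tL=[B_u,L]$. Moreover, by~\cite[Section 2]{Ge},
\[
B_u1=-iL^21,\qquad[S^*,B_u]=i\big((L+1)^2S^*-S^*L^2\big).
\]
Set $\mathcal B=B_u+iL^2$. For smooth vectors $h(t)$ and operators $F(t)$ on $H^\infty_+$, define
\[
\nabla h=\partial_th-\mathcal Bh,\qquad\nabla F=\partial_tF-[\mathcal B,F].
\]
Then $\nabla$ satisfies the Leibniz rule. Since $\mathcal B$ is skew-symmetric, $\frac{\dd}{\dd t}\la h|h'\ra=\la\nabla h|h'\ra+\la h|\nabla h'\ra$. The identities above become
\begin{equation}\label{rules}
\nabla1=0,\qquad\nabla S^*=i(2L+1)S^*,\qquad\nabla S=-iS(2L+1),\qquad\nabla L=T,
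\end{equation}
where
\[
T=T_{\D u}=\sum_{j=1}^N\alpha_j\big(m_jS^j+\overline{m_j}S^{*j}\big).
\]

The letter $\nu$ always denotes a pair $(a,b)$ with $a\geq1$, $b\geq0$ and $k:=a+b\leq N$. Let $\pi_n$ be the projector onto $f_n$. For an operator $F$ commuting with $L$, set
\[
y_\nu[F]=\la FX_a|e_b\ra,\qquad y_\nu^n=y_\nu[\pi_n],\qquad\Omega_\nu(\lambda)=2k\lambda+a^2-b^2.
\]
For each fixed $\nu$, we have $\sum_ny^n_\nu=y_\nu[\mathrm{Id}]=m_k$.

\begin{prop}[Structure of the equation]\label{prop:structure}
We have
\begin{equation}\label{dotGamma}
\dot\Gamma_n=-\sum_\nu\frac{2\alpha_k}{k}\Re\big(\overline{m_k}\,y_\nu^n\big)
\end{equation}
and
\begin{equation}\label{doty}
\begin{split}
\frac{\dd}{\dd t}y_\nu[F]={}&i\,y_\nu[\Omega_\nu(L)F]
+2i\sum_{l=0}^{b-1}(b-l)m_{b-l}\,y_{(a,l)}[F]
-2i\sum_{p=1}^{a-1}(a-p)m_{a-p}\,y_{(p,b)}[F]\\
&-\sum_{j=a}^N\alpha_jm_j\la Fe_{j-a}|e_b\ra+\la(\nabla F)X_a|e_b\ra.
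\end{split}
\end{equation}
\end{prop}

\begin{proof}
First-order perturbation theory gives
\[
\dot\lambda_n=\la Tf_n|f_n\ra=2\Re\sum_k\alpha_k\overline{m_k}\la S^{*k}f_n|f_n\ra.
\]
Take $j=k$ and $h=f_n$ in \eqref{comm}, and pair with $f_n$. This yields $k\la S^{*k}f_n|f_n\ra=\sum_{a+b=k}y^n_{(a,b)}$, and \eqref{dotGamma} follows.

Next, \eqref{rules} gives $\nabla\Pi u=-T1$, so that
\[
\nabla X_a=i\sum_{j=0}^{a-1}S^{*j}(2L+1)X_{a-j}-S^{*a}T1,\qquad
\nabla e_b=-i\sum_{j=1}^bS^j(2L+1)e_{b-j}.
\]
We move $L$ to the left with \eqref{comm} and its adjoint, and obtain
\begin{equation}\label{nablaX}
\begin{split}
\nabla X_a&=i(2aL+a^2)X_a-2i\sum_{p=1}^{a-1}(a-p)m_{a-p}X_p-\sum_{j=a}^N\alpha_jm_je_{j-a},\\
\nabla e_b&=-i(2bL-b^2)e_b-2i\sum_{l=0}^{b-1}(b-l)\overline{m_{b-l}}\,e_l.
\end{split}
\end{equation}
Now \eqref{doty} is the Leibniz rule.
\end{proof}

\section{Negative-order Sobolev norms}\label{sec:neg}

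In this section $-\half<s<0$, and constants may depend on $s$. Let $u$ be a smooth solution, $I=[t_1,t_2]$, and suppose that
\begin{equation}\label{hypM}
\Gamma_0(u(t))\leq\eps\leq M\quad\text{for }t\in I,\qquad M\geq1.
\end{equation}
It is essential that the constants in parts~\ref{part:res} and~\ref{part:diss} do not depend on $u$, $I$, $\eps$ or $M$.

\subsection{The equation for the resolvent}\label{part:res}

Write $R=(L-z)^{-1}$, $y_\nu(z)=y_\nu[R]$ and $y=(y_\nu)_\nu$.

\begin{lem}\label{lem:res}
Let $z=\pm i\kappa$ with $\kappa\geq M$. On $I$ we have
\begin{equation}\label{odeR}
\dot y_\nu=2ik(zy_\nu+m_k)+E_\nu+\sum_{j=1}^N\big(A_{\nu j}m_j+B_{\nu j}\overline{m_j}\big),
\end{equation}
with
\[
|y|\leq\frac{C\sqrt{M\eps}}{\kappa},\qquad|E_\nu|\leq CM|y|,\qquad
|A_{\nu j}|+|B_{\nu j}|\leq\frac C\kappa,\qquad|\dot A_{\nu j}|+|\dot B_{\nu j}|\leq C.
\]
\end{lem}

\begin{proof}
$\bullet$ We use the dual norms $\|h\|_\pm=\|(L+2M)^{\pm1/2}h\|_{L^2}$. They satisfy
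\[
M^{1/2}\|h\|_-\leq\|h\|_{L^2}\leq M^{-1/2}\|h\|_+,\qquad\|e_l\|_+^2=l+2M.
\]
Since $S^*LS=L+1$, we have $\|h\|_+\leq\|Sh\|_+\leq\sqrt2\|h\|_+$. Hence
\[
\|S^*h\|_+\leq\|SS^*h\|_+=\|h-\la h|1\ra1\|_+\leq3\|h\|_+.
\]
By duality, $S$ and $S^*$ have norm at most $3$ for both norms. The spectral theorem gives
\[
\|Lh\|_-\leq\|h\|_+,\quad\|Rh\|_\pm\leq\kappa^{-1}\|h\|_\pm,\quad\|RLh\|_-\leq\|h\|_-,\quad\|Rh\|_+\leq3\|h\|_-.
\]
On the spectrum, $\lambda^2/(\lambda+2M)\leq|\lambda|\leq\lambda+2\Gamma_0$. Since $\la L1|1\ra=0$, this implies
\begin{equation}\label{uminus}
\|\Pi u\|_-^2\leq2\Gamma_0.
\end{equation}
Therefore $\|X_a\|_-\leq C\sqrt\eps$, which gives $|m|\leq CM$ and the bound on $y$. In particular, $T$ has norm at most $CM$ on $L^2_+$ and for both norms $\|\cdot\|_\pm$.

$\bullet$ Apply \eqref{doty} with $F=R$, using $LR=1+zR$ and $\nabla R=-RTR$. We get \eqref{odeR}, where $E_\nu$ consists of $i(a^2-b^2)y_\nu$ and the first two sums in \eqref{doty}. The bound on $E_\nu$ follows. The coefficients $A_{\nu j}$ and $B_{\nu j}$ are fixed linear combinations of
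\begin{equation}\label{coeffs}
\la Re_l|e_b\ra\quad(l<N)\qquad\text{and}\qquad\la RWRX_a|e_b\ra\quad(W=S^j\text{ or }S^{*j}).
\end{equation}
These are $O(\kappa^{-1})$ and $O(M\kappa^{-2})$ respectively. From \eqref{rules} and \eqref{nablaX},
\[
\|\nabla e_l\|_-+\|R\nabla X_a\|_-+\|RX_a\|_+\leq C\sqrt M,\qquad\|(\nabla W)h\|_-\leq C\|h\|_+.
\]
Moreover, $\nabla R$ has norm $O(M\kappa^{-2})$ on $L^2_+$ and for $\|\cdot\|_\pm$. So each term produced by differentiating \eqref{coeffs} is $O(M/\kappa)=O(1)$.
\end{proof}

\subsection{Dissipation in negative norms}\label{part:diss}

Let $\widetilde g$ denote the unitary Fourier transform in time, and set
\[
\|g\|_{r,\kappa}^2=\int_\R(|\tau|+\kappa)^{2r}|\widetilde g(\tau)|^2\dd\tau,\qquad
\Xi(z,u)=\sum_{n\geq0}\int_{\lambda_n}^n\frac{\dd\lambda}{\lambda-z}.
\]
From now on, $g=\un_Im$.

\begin{prop}\label{prop:flux}
There is $C$ such that, if $\kappa\geq CM$ and $z=i\kappa$, then
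\[
\Xi(z,u(t_2))-\Xi(z,u(t_1))=-\sum_{k=1}^N2\alpha_k\int_\R\frac{|\widetilde g_k(\tau)|^2}{\tau/2k-z}\dd\tau+\mathcal E,
\]
where
\begin{equation}\label{err}
|\mathcal E|\leq C\kappa^{-2s}\Big(\sqrt{M\eps}\,\kappa^{s-3/2}\|g\|_{s,\kappa}+M\kappa^{-2}\|g\|_{s,\kappa}^2\Big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{dotGamma},
\[
\frac{\dd}{\dd t}\Xi(z,u)=\sum_n\frac{\dot\Gamma_n}{\lambda_n-z}
=-\sum_\nu\frac{\alpha_k}k\Big(\overline{m_k}\,y_\nu(z)+m_k\overline{y_\nu(\overline z)}\Big).
\]
There are $k$ pairs $\nu$ with $a+b=k$. It is therefore enough to show, for $z=\pm i\kappa$, that $\int_I\overline{m_k}y_\nu\dd t$ equals $\int|\widetilde g_k|^2(\tau/2k-z)^{-1}\dd\tau$ up to an error satisfying \eqref{err}.

Put $Y=\un_Iy$. On $\R$, equation \eqref{odeR} reads
\[
(\partial_t-2ikz)Y_\nu=2ikg_k+\big(y_\nu(t_1)\delta_{t_1}-y_\nu(t_2)\delta_{t_2}\big)+\un_IE_\nu+G_\nu,
\]
where $G_\nu=\sum_j(A_{\nu j}g_j+B_{\nu j}\overline{g_j})$. Extend $A_{\nu j}$ and $B_{\nu j}$ by constants outside $I$, continuously. By Lemma~\ref{lem:res}, multiplication by these functions has norm $O(1/\kappa)$ for $\|\cdot\|_{1,\kappa}$. By duality and interpolation,
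\[
\|G_\nu\|_{r,\kappa}\leq C\kappa^{-1}\|g\|_{r,\kappa},\qquad-1\leq r\leq0.
\]
The symbol $i(\tau-2kz)$ has modulus comparable to $|\tau|+\kappa$. Hence
\[
\|Y\|_{L^2}\leq C\Big(\|g\|_{-1,\kappa}+\sqrt{M\eps}\,\kappa^{-3/2}+\frac M\kappa\|Y\|_{L^2}\Big),
\]
and the last term is absorbed when $\kappa/M$ is large.

Now divide the equation by its symbol and pair it with $g_k$. The term $2ikg_k$ gives the main term. The three others contribute at most
\[
C\frac{\sqrt{M\eps}}\kappa\int\frac{|\widetilde g(\tau)|}{|\tau|+\kappa}\dd\tau
+CM\|Y\|_{L^2}\|g\|_{-1,\kappa}+\frac C\kappa\|g\|_{-1/2,\kappa}^2.
\]
Since $s>-\half$, the integral is at most $C\kappa^{-1/2-s}\|g\|_{s,\kappa}$. Also $\|g\|_{r,\kappa}\leq\kappa^{r-s}\|g\|_{s,\kappa}$ for $r\leq s$. Together with $1\leq M\leq\kappa$, this gives \eqref{err}.
\end{proof}

Define $P_{s,K}=\sum_n(n+K)^{2s}\Gamma_n$, so that $P_{s,1}=P_s$.

\begin{prop}\label{prop:lyap}
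There is $C_0\geq1$ such that, under \eqref{hypM} and for $K\geq C_0M$,
\begin{equation}\label{lyap}
P_{s,K}(u(t_2))+\|\un_Im\|_{s,K}^2\leq C_0\big(P_{s,K}(u(t_1))+M\eps K^{2s-1}\big).
\end{equation}
\end{prop}

\begin{proof}
Take the imaginary part in Proposition~\ref{prop:flux}, multiply by $\kappa^{2s}$, and integrate over $\kappa\geq K$. This brings in the weight
\[
c_K(\lambda)=\int_K^\infty\frac{\kappa^{1+2s}}{\lambda^2+\kappa^2}\dd\kappa\simeq(K+|\lambda|)^{2s}.
\]
Set $F_K=\sum_n\int_{\lambda_n}^nc_K(\lambda)\dd\lambda$. Since $\|g\|_{s,\kappa}\leq\|g\|_{s,K}$ and all the $\alpha_k$ are positive, we get, for some $c>0$,
\[
F_K(u(t_2))+c\|g\|_{s,K}^2\leq F_K(u(t_1))+C\sqrt{M\eps}\,K^{s-1/2}\|g\|_{s,K}+C\frac MK\|g\|_{s,K}^2.
\]
If $K\geq2M$, then $K+|\lambda|\simeq K+n$ on $[\lambda_n,n]$, so $F_K\simeq P_{s,K}$. For $K/M$ large, Young's inequality gives \eqref{lyap}.
\end{proof}

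\subsection{Uniform bounds}

\begin{cor}\label{cor:neg}
Theorem~\ref{thm:bound} holds for $-\half<s<0$. Moreover, $\un_{\R_+}m\in H^s(\R)$ for every solution in $H^s_{r,0}$.
\end{cor}

\begin{proof}
First let $u$ be smooth, with $P_s(u_0)\leq\rho$ and $\rho\geq1$. Since $-2s<1$, we can choose $K_0=K_0(\rho)\geq1$ so large that
\[
M:=4C_0\rho K_0^{-2s}\leq\frac{K_0}{4C_0}.
\]
Initially $\Gamma_0\leq\rho<M$. If $\Gamma_0\leq M$ on $[0,t]$, then \eqref{lyap} with $\eps=M$ gives
\[
\Gamma_0(u(t))\leq K_0^{-2s}P_{s,K_0}(u(t))\leq C_0\rho K_0^{-2s}+C_0\frac{M^2}{K_0}\leq\frac M2.
\]
By continuity, $\Gamma_0\leq M$ for all $t\geq0$. Consequently,
\[
P_{s,K}(u(t))+\|\un_{[0,t]}m\|_{s,K}^2\leq C_0\big(P_{s,K}(u_0)+M^2K^{2s-1}\big),\qquad t\geq0,\quad K\geq K_0.
\]
By approximation, this inequality holds for all $u_0\in H^s_{r,0}$ with $P_s(u_0)<\rho$.

The choice $K=K_0$ bounds $u(t)$ in $H^s(\T)$ and $\un_{[0,t]}m$ in $H^s(\R)$, uniformly in $t$. By weak compactness, $\un_{\R_+}m\in H^s(\R)$. As $K\to\infty$, the right-hand side tends to zero by dominated convergence, which gives \eqref{tight}.
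\end{proof}

\section{Higher-order Sobolev norms}\label{sec:pos}

We now treat $s\geq0$ by an induction that gains half a derivative at each step. In parts~\ref{part:eig} and~\ref{part:freeze}, $u$ is a smooth solution with $\sup_{t\geq0}\|u(t)\|_{H^\sigma}\leq\rho$ for some $\sigma\geq0$. Constants may depend on $\sigma$, $s$ and $\rho$.

\subsection{The equation for the spectral projectors}\label{part:eig}

\begin{lem}\label{lem:eig}
We have $\dot y_\nu^n=i\Omega_\nu(\lambda_n)y_\nu^n+r_\nu^n$, and
\[
\sum_n\la n\ra^{2\sigma+1}|y_\nu^n|\leq C,\qquad
\sum_n\la n\ra^{2\sigma+1}\big(|r_\nu^n|+|\dot\Gamma_n|\big)\leq C|m|.
\]
\end{lem}

\begin{proof}
By \eqref{equiv} and the Cauchy--Schwarz inequality,
\[
\sum_n\la n\ra^{2\sigma+1}|\la\pi_nh|h'\ra|\leq C\|h\|_{H^\sigma}\|h'\|_{H^{\sigma+1}}.
\]
This bounds $y^n_\nu$, and then $\dot\Gamma_n$ by \eqref{dotGamma}. It also bounds the three sums in \eqref{doty} with $F=\pi_n$. It remains to treat $\la(\nabla\pi_n)X_a|e_b\ra$. Integrating $\nabla R=-RTR$ around $\lambda_n$, we find
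\[
\nabla\pi_n=\sum_{p\neq n}\frac{\pi_pT\pi_n+\pi_nT\pi_p}{\lambda_n-\lambda_p}.
\]
Let $\mathcal T_{np}=\un_{n\neq p}|\la Tf_p|f_n\ra|/|n-p|$, and let $x_n=|\la X_a|f_n\ra|$, $x_n'=|\la e_b|f_n\ra|$. Since $|\lambda_n-\lambda_p|\geq|n-p|$,
\[
|\la(\nabla\pi_n)X_a|e_b\ra|\leq x_n(\mathcal Tx')_n+x'_n(\mathcal Tx)_n.
\]
For $r\in\{\sigma,\sigma+1\}$, the operator $T$ has norm $O(|m|)$ on $H^r_+$. By \eqref{equiv}, the rows and columns of the matrix $\la n\ra^r\la Tf_p|f_n\ra\la p\ra^{-r}$ then have $\ell^2$ norms $O(|m|)$. As $\sum_{p\neq n}|n-p|^{-2}\leq C$, Schur's test shows that $\mathcal T$ has norm $O(|m|)$ on $\ell^2(\la n\ra^{2r})$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Freezing the frequencies}\label{part:freeze}

Assume now that $2\sigma$ is an integer. Let $\sigma\leq s\leq\sigma+\half$ and $j=\lfloor\sigma\rfloor+1$. Then
\[
s\leq j\leq2\sigma+1,\qquad2s\leq2\sigma+1.
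\]
Fix $\ell\geq1$, to be chosen in terms of $s$. For $q\in\N$, set
\[
t_q=q\ell,\qquad I_q=[t_q,t_{q+2}],\qquad\beta_q=\|m\|_{H^{j-1}(I_q)}.
\]
Given $\nu$ and $q$, we define
\[
\theta_n=\Omega_\nu(\lambda_n(t_q)),\qquad w^n(t)=y_\nu^n(t_q)e^{i\theta_n(t-t_q)},\qquad h=m_k-\sum_nw^n.
\]
The next lemma shows that the remainder $h$ is one derivative smoother than $m$.

\begin{lem}\label{lem:freeze}
We have
\[
\sup_{I_q}\sum_n\la n\ra^{2\sigma+1}|y^n_\nu-w^n|\leq C\beta_q,\qquad\|h\|_{H^j(I_q)}\leq C\beta_q.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:eig}, $|\Omega_\nu(\lambda_n(t))-\theta_n|\leq C\beta_q$ on $I_q$. The first estimate then follows from Lemma~\ref{lem:eig} and Duhamel's formula for
\[
(\partial_t-i\theta_n)(y^n_\nu-w^n)=i\big(\Omega_\nu(\lambda_n)-\theta_n\big)y^n_\nu+r^n_\nu.
\]

For the second, let $\mathcal W_d$ be the algebra generated by the functions $\la W1|1\ra$, where $W$ is a product of factors $S$, $S^*$ and $L$ in which $L$ occurs at most $d$ times. We have $m_k,\overline{m_k}\in\mathcal W_1$, so \eqref{rules} gives $\partial_t\mathcal W_d\subset\mathcal W_{d+1}$. If $d\leq2\sigma+2$, each element of $\mathcal W_d$ is bounded by a constant. Indeed, $1\in H^{\sigma+1}_+$, and $L$ maps $H^r_+$ to $H^{r-1}_+$ for $-\sigma\leq r\leq\sigma+1$.

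Set
\[
G_d=i^dy_\nu[\Omega_\nu(L)^d]=\sum_n\big(i\Omega_\nu(\lambda_n)\big)^dy_\nu^n,\qquad\text{so that }G_0=m_k.
\]
By \eqref{doty}, $\dot G_d-G_{d+1}$ is a linear form in $(m,\overline m)$ with coefficients in $\mathcal W_{d+1}$. Therefore
\[
\partial_t^dm_k-G_d=\sum_{l<d}\partial_t^{d-1-l}\big(\dot G_l-G_{l+1}\big)
\]
is a linear form in the derivatives of $(m,\overline m)$ of order less than $d$, with coefficients in $\mathcal W_d$. For $d\leq j$, its $L^2(I_q)$ norm is at most $C\beta_q$. Finally, since $j\leq2\sigma+1$, the first part of the proof gives $|G_d-\sum_n(i\theta_n)^dw^n|\leq C\beta_q$ for $d\leq j$.
\end{proof}

We have $|\theta_n-\theta_p|\geq2|n-p|$ and $\la\theta_n\ra\simeq\la n\ra$. For such separated frequencies, the upper bound in Ingham's inequality~\cite{In} and its dual read
\begin{equation}\label{ingham}
\Big\|\sum_nc_ne^{i\theta_nt}\Big\|_{L^2(I_q)}^2\leq C\sum_n|c_n|^2,\qquad
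\sum_n\Big|\int_{I_q}\phi\,e^{-i\theta_nt}\dd t\Big|^2\leq C\|\phi\|_{L^2(I_q)}^2.
\end{equation}

Choose $\chi\in\mathcal C_c^\infty((0,2))$, nondecreasing on $[0,1]$, with $\chi(t)+\chi(t+1)=1$ for $t\in[0,1]$. Let $\chi_q(t)=\chi(t/\ell-q)$. Then
\[
\overline\Gamma_n(q)=\int_{t_q}^{t_{q+1}}\chi_q'\,\Gamma_n\dd t
\]
is an average of $\Gamma_n$ over $[t_q,t_{q+1}]$, and an integration by parts gives
\[
\Delta_{n,q}:=\overline\Gamma_n(q+1)-\overline\Gamma_n(q)=\int\chi_q\dot\Gamma_n\dd t.
\]
We also set
\[
Z_{n,q}=\sum_\nu\frac{2\alpha_k}k|y_\nu^n(t_q)|^2,\qquad Z_q=\sum_n\la n\ra^{2s}Z_{n,q}.
\]

\begin{lem}\label{lem:window}
If $\ell$ is large enough, depending only on $s$, then
\[
\sum_n\la n\ra^{2s}|\Delta_{n,q}+\ell Z_{n,q}|\leq\frac\ell2Z_q+C\beta_q^2,\qquad
\|m\|_{H^{\lfloor s\rfloor}(I_q)}^2\leq C(Z_q+\beta_q^2).
\]
\end{lem}

\begin{proof}
Fix $\nu$, and write $c_n=|y^n_\nu(t_q)|$ and $\mathcal Z=\sum_n\la n\ra^{2s}c_n^2$. Since $\int\chi_q=\ell$,
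\[
\int\chi_q\overline{m_k}\,y^n_\nu-\ell c_n^2
=\sum_{p\neq n}\int\chi_qw^n\overline{w^p}+\int\chi_qw^n\overline h+\int\chi_q\overline{m_k}\,(y^n_\nu-w^n).
\]
We sum the moduli of the three terms against $\la n\ra^{2s}$.
\begin{enumerate}
\item The Fourier transform of $\chi$ decays rapidly, so
\[
\Big|\int\chi_qw^n\overline{w^p}\Big|\leq C_s\ell(\ell|n-p|)^{-s-2}c_nc_p.
\]
Using $\la n\ra^s\leq\la p\ra^s\la n-p\ra^s$ and Schur's test, the total is at most $C_s\ell^{-1}\mathcal Z$. We choose $\ell$ so that this is at most $\frac\ell4\mathcal Z$.
\item Apply the second inequality of \eqref{ingham} to $\chi_qh$ and to its $j$-th derivative. Since $s\leq j$, the total is at most $C\mathcal Z^{1/2}\|h\|_{H^j(I_q)}\leq\frac\ell4\mathcal Z+C\beta_q^2$.
\item Since $2s\leq2\sigma+1$, Lemma~\ref{lem:freeze} bounds the total by $C\beta_q^2$.
\end{enumerate}
Taking real parts, summing over $\nu$ and using \eqref{dotGamma}, we get the first claim. The second follows from $m_k=\sum_nw^n+h$, the first inequality of \eqref{ingham}, and Lemma~\ref{lem:freeze}.
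\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:bound} for $s\geq0$]
We claim that smooth solutions satisfy
\begin{equation}\label{ind}
\sup_{t\geq0}\|u(t)\|_{H^s}+\|m\|_{H^{\lfloor s\rfloor}(\R_+)}\leq C_s(\|u_0\|_{H^s}).
\end{equation}
For $s=0$, this follows from \eqref{energy}. Assume that it holds for some $\sigma\in\half\N$, and let $s\in[\sigma,\sigma+\half]$. Then $\sum_q\beta_q^2\leq C$. By Lemma~\ref{lem:window},
\[
\sum_n\la n\ra^{2s}\Delta_{n,q}\leq-\frac\ell2Z_q+C\beta_q^2.
\]
By Lemma~\ref{lem:eig}, $P_s(u(t))$ and $\sum_n\la n\ra^{2s}\overline\Gamma_n(q)$ differ by at most $C$ for $t\in[t_q,t_{q+1}]$. Summing over $q$, we obtain
\[
\sup_{t\geq0}P_s(u(t))+\sum_qZ_q\leq C\big(1+P_s(u_0)\big).
\]
With the second estimate of Lemma~\ref{lem:window}, this proves \eqref{ind} for $s$. Thus \eqref{ind} holds for all $s\geq0$.

The first estimate of Lemma~\ref{lem:window} now also gives
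\[
\sum_n\la n\ra^{2s}V_n\leq C,\qquad\text{where }V_n=\sum_q|\Delta_{n,q}|.
\]
Lemma~\ref{lem:eig}, used with $\sigma=s$, gives
\[
\sum_n\la n\ra^{2s+1}|\Gamma_n(u(t))-\overline\Gamma_n(q)|\leq C,\qquad t\in[t_q,t_{q+1}].
\]
The constants depend only on $s$ and $\|u_0\|_{H^s}$. By approximation and Fatou's lemma, these two estimates and the $H^s$ bound hold for every $u_0\in H^s_{r,0}$. Hence, for all $t\geq0$,
\[
\sum_{n\geq K}\la n\ra^{2s}\Gamma_n(u(t))\leq\sum_{n\geq K}\la n\ra^{2s}\big(\Gamma_n(u_0)+V_n\big)+\frac CK,
\]
which implies \eqref{tight}.
\end{proof}

\section{Long time asymptotics}\label{sec:limit}

In this section we prove Theorem~\ref{thm:torus}. We begin with the solutions on which the damping vanishes.

\subsection{Undamped tori}

\begin{prop}\label{prop:lasalle}
Let $v$ solve \eqref{bo} with $v(0)=v_0\in H^s_{r,0}$, $s>-\half$. Then $\widehat v(t,k)=0$ for all $t\geq0$ and $1\leq k\leq N$ if and only if the actions of $v_0$ satisfy \eqref{sep}.
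\end{prop}

\begin{proof}
All spectral quantities refer to $v_0$. We first note that, for $p\geq1$, $\la X_1|f_{p-1}\ra=0$ if and only if $\gamma_p=0$. Indeed, if $\gamma_p=0$, then
\[
\la X_1|f_{p-1}\ra=\la\Pi v_0|f_p\ra=-\lambda_p\la1|f_p\ra=0.
\]
The converse follows from \eqref{comm}, which gives
\[
\gamma_p\la f_p|Sf_{p-1}\ra=-\la f_p|1\ra\la X_1|f_{p-1}\ra.
\]

G\'erard's formula~\cite[Theorem 3 and Remark 1]{Ge}, valid for $s>-\half$, states that
\[
\widehat v(t,k)=\big\la\Pi v_0\,\big|\,(Se^{-it(2L+1)})^k1\big\ra.
\]
Let $\mathcal O=\{0\}\cup\{n\geq1\mid\gamma_n\neq0\}$. Suppose that distinct elements of $\mathcal O$ differ by at least $k$, which is true for $k=1$. For $n\in\mathcal O$ and $0\leq l<k$, we then have $S^lf_n=f_{n+l}$ and $\lambda_{n+l}=\lambda_n+l$. Expanding $1$ in the eigenbasis gives
\[
\widehat v(t,k)=\sum_{n\in\mathcal O}e^{it(2k\lambda_n+k^2)}\la f_n|1\ra\la X_1|f_{n+k-1}\ra.
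\]
The series converges absolutely because $1\in H^{1/2}_+$ and $X_1\in H^{-1/2}_+$, and its frequencies are distinct. So it vanishes on $\R_+$ if and only if $\gamma_{n+k}=0$ for all $n\in\mathcal O$. This means that distinct elements of $\mathcal O$ differ by at least $k+1$. We conclude by induction on $k$.
\end{proof}

\subsection{Convergence of the actions}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Fix $r\in(-\half,0)$ with $r\leq s$. By Corollary~\ref{cor:neg}, $\un_{\R_+}m\in H^r(\R)$. Since $|r|<\half$, indicator functions of intervals are uniformly bounded multipliers of $H^r(\R)$~\cite{St}, and $\mathcal C_c^\infty(\R)$ is dense in this space. Hence
\begin{equation}\label{tail}
\sup_{t_2\geq t_1}\|\un_{[t_1,t_2]}m\|_{H^r(\R)}\to0\qquad\text{as }t_1\to+\infty.
\end{equation}

$\bullet$ The function $\Gamma_0$ is bounded along the trajectory, and Proposition~\ref{prop:flux} extends to $u$ by approximation. By \eqref{tail}, $\Xi(i\kappa,u(t))$ therefore has a limit as $t\to+\infty$, for every large $\kappa$. Now $\Xi(\cdot,v)$ is the Stieltjes transform of the function
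\[
\lambda\mapsto\#\{n\geq0\mid\lambda_n(v)\leq\lambda\}-\#\{n\geq0\mid n\leq\lambda\}.
\]
By analyticity, its values on a half-line of $i\R_+$ determine the spectrum of $L_v$. So all limit points of $u(t)$ have the same actions $\gamma^\infty$. The trajectory is relatively compact in $H^s$ and $\Phi$ is continuous, so both convergence statements follow.

$\bullet$ Let $v_0=\lim u(t_p)$ with $t_p\to+\infty$, and let $v$ solve \eqref{dbo} with $v(0)=v_0$. Then $u(t_p+\cdot)\to v$ locally uniformly in time, and \eqref{tail} shows that $\D v=0$ on $\R_+$. Smooth solutions satisfy
\[
\dot\zeta_n=i\omega_n\zeta_n-\mathrm d\zeta_n[u].\D u.
\]
Since $\Phi$ is $\mathcal C^1$, the integrated form of this equation holds for $v$. Thus $v$ solves \eqref{bo} on $\R_+$, and Proposition~\ref{prop:lasalle} gives \eqref{sep}.

$\bullet$ Conversely, let the actions of $v_0$ satisfy \eqref{sep}. Truncating $\Phi(v_0)$ gives smooth data that converge to $v_0$ and still satisfy \eqref{sep}. By Proposition~\ref{prop:lasalle} and the invariance of tori, their \eqref{bo} evolutions are annihilated by $\D$, so they solve \eqref{dbo}. We conclude by continuity of the two flows.
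\end{proof}

\section{Solutions tending to zero}\label{sec:zero}

In this section $N=1$, so $m=\widehat u(1)$ and the only pair is $\nu=(1,0)$. We drop the index $\nu$. Then
\[
y^n=\la S^*f_n|f_n\ra,\qquad m=\sum_ny^n,\qquad\dot\Gamma_n=-2\alpha_1\Re(\overline m\,y^n).
\]
By~\cite[Sections 2.1 and 2.2]{Ga}, we have
\begin{equation}\label{size}
|y^n|\simeq\sqrt{\gamma_n\gamma_{n+1}},\qquad\gamma_0=1,
\end{equation}
uniformly in $n$ when $\Gamma_0\leq1$. For each $n$, the estimate \eqref{size} and the formula for $\dot\Gamma_n$ extend by continuity to $H^s_{r,0}$, $s>-\half$.

\subsection{Construction}

We use Lyapunov's classical method of exponential series, and look for
\[
U_c=\sum_{p+q\geq1}u_{p,q}w^p\overline w^{\,q},\qquad w=ce^{\mu t+ix},\qquad u_{1,0}=u_{0,1}=1.
\]
With $k=p-q$, equation \eqref{dbo} becomes
\[
\Big(ik-ik|k|-\alpha_1\big(p+q-\un_{|k|=1}\big)\Big)u_{p,q}=-ik\sum_{p',q'}u_{p',q'}u_{p-p',q-q'}.
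\]
Both sides vanish for $p+q=1$. For $p+q\geq2$, the factor on the left has modulus at least $\alpha_1(p+q)/2\geq\alpha_1|k|/2$. So the coefficients are determined by induction, with $u_{q,p}=\overline{u_{p,q}}$ and $u_{p,p}=0$. The sums $b_d=\sum_{p+q=d}|u_{p,q}|$ satisfy
\[
b_d\leq\frac2{\alpha_1}\sum_{0<d'<d}b_{d'}b_{d-d'},\qquad d\geq2.
\]
Comparison with the Catalan numbers gives $b_d\leq C^d$.

The series therefore converges with all its derivatives for large $t$, and has the asymptotics stated in Theorem~\ref{thm:zero}. It extends to a global smooth solution by well-posedness. Every $c\neq0$ can be written as $e^{\mu t_0+ix_0}$, and then $U_c(t,x)=U_1(t+t_0,x+x_0)$.

\subsection{Almost conservation of the higher gaps}

Near the origin $\Gamma_1$ is at most quadratic in $u$. The key to uniqueness is that its variation is cubic, over time intervals of any length.

\begin{lem}\label{lem:cubic}
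Let $-\half<s<0$. There are $\eta_0,C>0$ such that every solution with $\|u(t)\|_{H^s}\leq\eta\leq\eta_0$ on $I=[t_1,t_2]$ satisfies
\[
|\Gamma_1(u(t_2))-\Gamma_1(u(t_1))|\leq C\eta^3.
\]
\end{lem}

\begin{proof}
We may assume that $u$ is smooth. Since $\Phi$ is analytic and $\Phi(0)=0$, we have $\Gamma_0\leq P_s\leq C\eta^2$ on $I$. Proposition~\ref{prop:lyap} with $M=1$ and $\eps=C\eta^2$ gives $\|g\|_{H^s(\R)}\leq C\eta$, where $g=\un_Im$. Put $Y^n=\un_Iy^n$.

Let $z$ belong to one of the circles $|z|=\frac14$, $|z|=\half$ or $|z-1|=\half$. The first two enclose only the eigenvalue $\lambda_0$, and the third only $\lambda_1$. By \eqref{doty},
\begin{equation}\label{odeN1}
\dot y(z)=i(2z+1)y(z)+2im+A(z)m+B(z)\overline m,
\end{equation}
where
\[
A(z)=-\alpha_1\la R1|1\ra-\alpha_1\la RSRX_1|1\ra,\qquad B(z)=-\alpha_1\la RS^*RX_1|1\ra.
\]
The map $u\mapsto R\in\mathcal L(H^{-1/2}_+,H^{1/2}_+)$ is Lipschitz near $0\in H^s_{r,0}$, uniformly in $z$. By \eqref{rules} and \eqref{nablaX}, the quantities $y$, $A$, $B$, $\dot A$ and $\dot B$ are therefore Lipschitz functions of $u(t)$ there. At $u=0$, we have $A=\alpha_1/z$, and the other four vanish. As before, we extend coefficients by constants outside $I$.

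$\bullet$ We first estimate $Y^0$. By \eqref{odeN1}, the distribution $h_z=(\partial_t-i(2z+1))(\un_Iy(z))$ satisfies $\|h_z\|_{H^{-1}(\R)}\leq C\eta$. Since $y(z)=\sum_ny^n/(\lambda_n-z)$, the residue theorem gives
\[
\widetilde{Y^0}(\tau)=\frac1{2\pi}\oint_{|z|=r}\frac{\widetilde{h_z}(\tau)}{\tau-1-2z}\dd z.
\]
Here we take $r=\half$ when $|\tau-1|\leq\frac34$, and $r=\frac14$ otherwise. With this choice, $|\tau-1-2z|\geq c\la\tau\ra$ on the contour. Minkowski's inequality yields $\|Y^0\|_{L^2}\leq C\eta$.

$\bullet$ We now estimate $Y^1$. By \eqref{size}, $|y^1|\leq C\eta|y^0|\leq C\eta^2$, so $\|Y^1\|_{L^2}\leq C\eta^2$. Integrating \eqref{odeN1} over $|z-1|=\half$, we get
\[
\dot y^1=i(2\lambda_1+1)y^1+A^1m+B^1\overline m.
\]
Since $\alpha_1/z$ is holomorphic inside this circle, $A^1$, $B^1$ and their time derivatives are $O(\eta)$. Multiplication by $A^1$ or $B^1$ thus has norm $O(\eta)$ on $H^s(\R)$. Also $-1-s<-\half<s$, so Dirac masses belong to $H^{-1-s}(\R)$. Hence
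\[
\|Y^1\|_{H^{-s}}\leq C\big(\|Y^1\|_{L^2}+\|\partial_tY^1\|_{H^{-1-s}}\big)\leq C\eta^2.
\]
The variation of $\Gamma_1$ is at most $2\alpha_1\|g\|_{H^s}\|Y^1\|_{H^{-s}}\leq C\eta^3$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[End of the proof of Theorem~\ref{thm:zero}]
Let $u$ be a solution in $H^{s_1}_{r,0}$ that tends to zero. We may assume that $-\half<s_1<0$. By Theorem~\ref{thm:bound}, the convergence holds in $H^{s_1}$, even if it is only assumed in the sense of distributions. Thus
\[
\eps(t):=\sup_{t'\geq t}\Gamma_0(u(t'))\to0.
\]
In what follows, $t$ is large.

$\bullet$ We first prove exponential decay. Inequality \eqref{uminus} with $M=1$ gives $\|u\|_{H^{-1/2}}^2\leq C\Gamma_0$. For $s=-\frac38+\frac{s_1}4$, interpolation gives $\|u\|_{H^s}\leq C\Gamma_0^{3/8}$. Letting $t_2\to+\infty$ in Lemma~\ref{lem:cubic}, we obtain
\[
\Gamma_1(u(t))\leq C\eps(t)^{9/8}.
\]
By \eqref{size}, $|y^0|^2\simeq\Gamma_0-\Gamma_1$ and $|m-y^0|\leq C\Gamma_0$. So there is $c_0>0$ such that
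\[
\dot\Gamma_0\leq-c_0\Gamma_0+C\eps^{9/8}.
\]
In particular $\dot\Gamma_0<0$ at any large time where $\Gamma_0=\eps>0$. A positive supremum $\eps(t)$ therefore cannot be attained at a time $t'>t$. It follows that $\eps=\Gamma_0$, and that $\Gamma_0$ decays exponentially.

Next, \eqref{size} gives $\sum_n|\dot\Gamma_n|\leq C\Gamma_0$, hence $\sum_n\Gamma_n(u(t))\leq C\int_t^\infty\Gamma_0$. So $u(t)\in L^2$, and $\|u(t)\|_{L^2}=O(e^{-bt})$ for some $b>0$.

$\bullet$ We now identify the leading term. From \eqref{dbo} and \eqref{energy},
\[
\dot m=\mu m+O(\|u\|_{L^2}^2),\qquad\|u(t)\|_{L^2}^2=4\alpha_1\int_t^\infty|m|^2.
\]
If $b\leq\alpha_1/2$, these relations allow us to replace $b$ by $3b/2$. After finitely many steps $b>\alpha_1/2$, and then $e^{-\mu t}m$ has a limit $c\in\C$. It follows that $\|u\|_{L^2}=O(e^{-\alpha_1t})$ and $m=ce^{\mu t}+O(e^{-2\alpha_1t})$. Consequently,
\[
\|u-2\Re(me^{ix})\|_{L^2}^2=\|u\|_{L^2}^2-2|m|^2=O(e^{-3\alpha_1t}).
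\]
So the difference $v=u-U_c$ satisfies $\|v(t)\|_{L^2}=O(e^{-3\alpha_1t/2})$.

$\bullet$ Finally, when $u$ is smooth,
\[
\frac{\dd}{\dd t}\|v\|_{L^2}^2=-2\la\D v|v\ra-2\la\partial_xU_c|v^2\ra\geq-2\big(\alpha_1+\|\partial_xU_c\|_{L^\infty}\big)\|v\|_{L^2}^2.
\]
Since $\|\partial_xU_c\|_{L^\infty}$ is integrable on $\R_+$, this gives
\[
\|v(t)\|_{L^2}\leq Ce^{\alpha_1(t'-t)}\|v(t')\|_{L^2},\qquad t'\geq t,
\]
where $C$ depends only on $U_c$. By approximation, the same inequality holds for $L^2$ solutions. Letting $t'\to+\infty$, we get $v(t)=0$. Thus $u=U_c$ for large times, and for all times by well-posedness.
\end{proof}

\end{document}
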